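\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\GL}{\operatorname{GL}}
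\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}

\begin{document}

\title[Outer automorphisms of metabelian Leary--Minasyan groups]{Outer automorphism groups of metabelian Leary--Minasyan groups have every finiteness length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finiteness properties of the outer automorphism group of every ascending HNN extension of $\Z^N$, answering a question of Andrew, Hughes and Valiunas. The answer is read off from a Jordan normal form, and every finiteness length occurs. The main step is to compute the finiteness length of the centralizer of a matrix over a ring of $S$-integers.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

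N.~Andrew, S.~Hughes and M.~Valiunas \cite{AHV} studied the outer automorphisms of Leary--Minasyan groups, the commensurating HNN extensions of $\Z^N$. The metabelian groups in this family are the groups
\[
G_A\defeq\langle \Z^N,t\mid tvt^{-1}=Av \text{ for } v\in\Z^N\rangle\text{,}
\]
where $A$ is an integer matrix with non-zero determinant. They found that $\Out(G_A)$ can fail to be finitely generated, and characterized when this happens. They then asked which further finiteness properties $\Out(G_A)$ has, and in particular whether, for each $n$, it can be of type $\F_n$ but not $\F_{n+1}$. We answer both parts of this question.

For an eigenvalue $\lambda$ of $A$ let $\bfm(\lambda)=(m_1,\dots,m_r)$, where $m_d$ is the number of Jordan blocks of size $d$ with eigenvalue $\lambda$, and $r$ is the size of the largest one. For such a sequence $\bfm$ put
\[
\phi(\bfm)\defeq\min_{1\le d<r}\phi_d\text{,}\qquad\text{where}\quad
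\phi_d\defeq\begin{cases}2&\text{if } m_d=1 \text{ and } m_{d+1}\ge 2\text{,}\\ m_d&\text{otherwise.}\end{cases}
\]
If $r=1$ then $\phi(\bfm)=\infty$.

\begin{theorem*}
The following are equivalent for every $n\ge 1$:
\begin{enumerate}
\item $\Out(G_A)$ is of type $\F_n$;
\item $\Out(G_A)$ is of type $\FP_n$;
\item $n\le\phi(\bfm(\lambda))$ for every eigenvalue $\lambda$ of $A$ that is not an algebraic unit.
\end{enumerate}
The same holds for $\Aut(G_A)$.
\end{theorem*}

The case $n=1$ is the result of \cite{AHV}. If $A$ is the block sum of $2I_n$ and $\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$, then $\Out(G_A)$ is of type $\F_n$ and not of type $\FP_{n+1}$. The exceptional clause in the definition of $\phi$ first matters for Jordan blocks of sizes $1,2,2$, where $\Out(G_A)$ is finitely presented but not of type $\FP_3$.

The theorem comes down to a statement about centralizers of matrices (Theorem~\ref{thm:main} and Corollary~\ref{cor:centralizer}). These are $S$-arithmetic groups, and the difficulty is that they need not be reductive. Over number fields, reductive $S$-arithmetic groups are of type $\F_\infty$ \cite{BS76}. For the others, Kneser \cite{Kneser} and Abels \cite{Abels} characterized finite presentability, and Tiemeyer \cite{Tiemeyer} reduced the higher finiteness properties to questions about $p$-adic groups. The computations closest to ours are those of Abels and Brown \cite{AB} and of Witzel \cite{Witzel} for certain groups of triangular matrices. In fact the case $\bfm=(n,1)$ with eigenvalue $2$ can be deduced from \cite{AB} and \cite{Tiemeyer}. For general Jordan forms we prove the positive statements using a complex of lattices and, in the exceptional case, Abels's criterion. The negative statements mostly come from explicit cohomology classes.

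Our arguments are specific to $\GL_N$, which leaves the following open.

\begin{question*}
Let $\mathbf{G}$ be a Chevalley group. How do the finiteness properties of the centralizer of a unipotent element of $\mathbf{G}(\Z[1/p])$ depend on its conjugacy class?
\end{question*}

\section{Background}\label{sec:background}

We first list the general results that we use. We then introduce the groups $\Gamma_\bfm$ that the proof is about, and relate them to $\Out(G_A)$.

\subsection{Finiteness properties}

Types $\F_1$ and $\FP_1$ both mean finite generation. For $n\ge2$, a group is of type $\F_n$ if and only if it is finitely presented and of type $\FP_n$. All of these properties are commensurability invariants, and a finite direct product has one of them if and only if each factor does. See \cite{BrownBook,Geoghegan}.

\begin{lemma}[Extensions]\label{lem:ext}
Let $1\to H\to G\to Q\to 1$ be exact and let $n\ge1$.
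\begin{enumerate}
\item If $H$ and $Q$ are of type $\FP_n$, then so is $G$.
\item If $H$ is of type $\FP_{n-1}$ and $G$ is of type $\FP_n$, then $Q$ is of type $\FP_n$.
\end{enumerate}
Both statements also hold with $\F$ in place of $\FP$.
\end{lemma}

\begin{proof}
This is standard. Since the exact degree in (2) matters to us, we recall the argument for $n\ge 2$. A finitely generated group $G$ is of type $\FP_n$ if and only if $H_i(G;\prod\Z G)=0$ for $1\le i<n$ and all direct products. The assumption on $H$ gives $H_0(H;\prod \Z G)=\prod\Z Q$ and $H_j(H;\prod\Z G)=0$ for $1\le j\le n-2$. By the Lyndon--Hochschild--Serre spectral sequence, $H_i(G;\prod\Z G)\to H_i(Q;\prod \Z Q)$ is onto for $i<n$.
\end{proof}

\begin{lemma}[{\cite[Sections~1 and~3]{Brown87}}]\label{lem:brown}
A group that acts cocompactly on an $(n-1)$-connected simplicial complex, with simplex stabilizers of type $\F_\infty$, is of type $\F_n$.
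\end{lemma}

We will check connectivity using the nerve lemma \cite[Theorem~10.6]{Bjorner}: if a regular CW complex is covered by subcomplexes whose non-empty finite intersections are contractible, then it is homotopy equivalent to the nerve of the cover.

For the negative statements we use the next two results.

\begin{lemma}[Small coefficients]\label{lem:coeff}
If $G$ is of type $\FP_n$ and $\calM$ is a $\Z G$-module, then every class in $H^n(G;\calM)$ comes from $H^n(G;\calM')$ for some finitely generated submodule $\calM'\subseteq \calM$.
\end{lemma}

\begin{proof}
Compute with a projective resolution that is finitely generated in degree $n$, and let $\calM'$ be the image of a representing cocycle.
\end{proof}

\begin{theorem}[Bieri--Strebel \cite{BieriStrebel}]\label{thm:bs}
Every metabelian quotient of a solvable group of type $\FP_2$ is finitely presented.
\end{theorem}

\subsection{$S$-arithmetic groups}\label{sec:arith}

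Let $K$ be a number field with ring of integers $\calO$, and let $\pi\in\calO$ be neither zero nor a unit. We do not require $\pi$ to be prime. The ring
\[
R\defeq\calO[1/\pi]
\]
is the ring of $S$-integers, where $S$ is the set of primes dividing $\pi$. Its additive group is not finitely generated.

By theorems of Borel and Serre, arithmetic groups are of type $\F_\infty$ whether or not they are reductive \cite{BS73}, and so are the groups $\GL_m(R)$ \cite{BS76}.

\begin{theorem}[Kneser \cite{Kneser}, Abels \cite{Abels}]\label{thm:abels}
Let $\mathbf{G}$ be a linear algebraic group over $K$. Suppose that for each $v\in S$ the group $\mathbf{G}(K_v)$ has a cocompact subgroup $(\mathbf{N}\rtimes\mathbf{T})(K_v)$, where $\mathbf{T}$ is a split torus and $\mathbf{N}$ is unipotent with Lie algebra $\mathfrak n$, such that
\begin{enumerate}
\item no line segment between two weights of $\mathbf T$ on $H_1(\mathfrak n)$ contains $0$, and
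\item $0$ is not a weight of $\mathbf T$ on $H_2(\mathfrak n)$.
\end{enumerate}
Then $\mathbf{G}(R)$ is finitely presented.
\end{theorem}

Given (1), it makes no difference in (2) whether homology is taken over $K_v$ or over the underlying field $\Q_p$. One sees this by extending scalars and using the K\"unneth formula.

\subsection{The groups $\Gamma_\bfm$}\label{sec:groups}

Let $\bfm=(m_1,\dots,m_r)$ be a sequence of non-negative integers with $m_r\ge1$.

\begin{definition}[Centralizer of a Jordan form]
For a commutative ring $B$ put
\[
V_\bfm(B)\defeq\bigoplus_{d=1}^r\big(B[x]/(x^d)\big)^{m_d}\qquad\text{and}\qquad \Gamma_\bfm(B)\defeq\Aut_{B[x]}(V_\bfm(B))\text{.}
\]
We abbreviate $\Gamma_\bfm\defeq\Gamma_\bfm(R)$. The displayed summands are the \emph{blocks}. We index them by letters $p,q$, and write $d_p$ for the size of the block $p$ and $v_p$ for its standard generator.
\end{definition}

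Let $V=V_\bfm(R)$ and $\calA=\End_{R[x]}(V)$. Let $u_{pq}\in\calA$ send $v_q$ to $x^{\max(d_p-d_q,0)}v_p$ and the other generators to $0$. The elements $x^iu_{pq}$ with $0\le i<\min(d_p,d_q)$ form an $R$-basis of $\calA$, and $x^iu_{pq}=0$ for all larger $i$. We have $u_{pq}u_{q'p'}=0$ for $q\ne q'$, and
\begin{equation}\label{eq:mult}
u_{pq}u_{qp'}=x^{(|d_p-d_q|+|d_q-d_{p'}|-|d_p-d_{p'}|)/2}\,u_{pp'}\text{.}
\end{equation}
So $\calA=\bigoplus_j\calA_j$ is a graded ring, with $x^iu_{pq}$ in degree $2i+|d_p-d_q|$. Here $\calA_0=\prod_d\Mat_{m_d}(R)$, the ideal $J\defeq\bigoplus_{j>0}\calA_j$ is nilpotent, and
\begin{equation}\label{eq:levi}
\Gamma_\bfm=(1+J)\rtimes\prod_d\GL_{m_d}(R)\text{.}
\end{equation}

\begin{example}[Two block sizes]\label{ex:two}
Let $\bfm=(m,a)$. As a basis of $V$ take first the $xv_p$ with $d_p=2$, then the $v_p$ with $d_p=1$, and then the $v_p$ with $d_p=2$. Then $\Gamma_{(m,a)}$ is the group of matrices
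\begin{equation}\label{eq:matrix}
\begin{pmatrix}h&\alpha&z\\0&k&\beta\\0&0&h\end{pmatrix}
\end{equation}
with $h\in\GL_a(R)$, $k\in\GL_m(R)$, and arbitrary $\alpha,\beta,z$ over $R$. We denote by $P(a,m)$ the subgroup defined by $h=1$.
\end{example}

\begin{lemma}[Removing the smallest blocks]\label{lem:peel}
Let $r\ge2$ and $a=m_2+\dots+m_r$. There is an exact sequence
\[
1\to P(a,m_1)\to\Gamma_{(m_1,\dots,m_r)}\to\Gamma_{(m_2,\dots,m_r)}\to1\text{.}
\]
\end{lemma}

\begin{proof}
Restrict endomorphisms to $xV\cong V_{(m_2,\dots,m_r)}(R)$, which has generators $xv_p$ for $d_p\ge2$. This takes $u_{pq}$ to the element of the same name if $d_p,d_q\ge 2$, and to $0$ otherwise. By \eqref{eq:levi} it is surjective on unit groups.

The kernel consists of the invertible maps $1+f$, where $f$ is an $R$-linear map $V/xV\to\ker x$. Such a map preserves the $R$-submodule spanned by the $x^{d_p-1}v_p$ with $d_p\ge2$, the $v_p$ with $d_p=1$, and the $v_p$ with $d_p\ge2$. It is determined by its restriction to this submodule, and the matrices of these restrictions are exactly the elements of $P(a,m_1)$.
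\end{proof}

\subsection{Automorphisms of $G_A$}

Write $G_A=M\rtimes\langle t\rangle$, where $M=\bigcup_{s\ge0}A^{-s}\Z^N$. Let $C$ be the stabilizer of $M$ in the centralizer of $A$ in $\GL_N(\Q)$. The description of $\Aut(G_A)$ in the next proof is from \cite{AHV}.

\begin{lemma}[Passing to the centralizer]\label{lem:out}
If $|\det A|>1$, then $\Out(G_A)$, $\Aut(G_A)$ and $C$ have the same properties $\F_n$ and $\FP_n$.
\end{lemma}

\begin{proof}
No non-zero power of $A$ is unipotent, so $M$ is the largest nilpotent normal subgroup of $G_A$. An automorphism therefore restricts to an automorphism $g$ of $M$ with $gAg^{-1}=A^{\pm1}$, and determinants exclude the minus sign. Conversely, any $g\in C$ and $w\in M$ define an automorphism by $v\mapsto gv$ and $t\mapsto wt$. Thus $\Aut(G_A)=M\rtimes C$, and the inner automorphisms form the subgroup $(1-A)M\rtimes\langle A\rangle$.

It follows that $\Out(G_A)$, $\Aut(G_A)$ and $C$ all map onto $C/\langle A\rangle$. The kernels are $M/(1-A)M$, which is a quotient of $\Z^N$, the group $M\rtimes\langle A\rangle\cong G_A$, and $\langle A\rangle$. All three are of type $\F_\infty$, so Lemma~\ref{lem:ext} applies.
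\end{proof}

\begin{lemma}[Separating eigenvalues]\label{lem:separate}
The group $C$ is commensurable with
\[
\prod_\lambda\Gamma_{\bfm(\lambda)}\big(\calO_{\Q(\lambda)}[1/\lambda]\big)\text{,}
\]
where $\lambda$ runs over the eigenvalues of $A$ up to Galois conjugacy.
\end{lemma}

\begin{proof}
If $f$ is the minimal polynomial of $\lambda$, then $X\mapsto\lambda+x$ defines an isomorphism $\Q[X]/(f^d)\to\Q(\lambda)[x]/(x^d)$, because $f$ is separable. So we may identify $\Q^N$ with $\bigoplus_\lambda V_{\bfm(\lambda)}(\Q(\lambda))$, with $A$ acting as $\lambda+x$. The centralizer of $A$ becomes $\prod_\lambda\Gamma_{\bfm(\lambda)}(\Q(\lambda))$.

The lattice $L=\bigoplus_\lambda V_{\bfm(\lambda)}(\calO_{\Q(\lambda)})$ is $A$-invariant. Since $x$ is nilpotent, inverting $\lambda+x$ is the same as inverting $\lambda$. Hence
\[
M'\defeq\bigcup_{s\ge0}A^{-s}L=\bigoplus_\lambda V_{\bfm(\lambda)}\big(\calO_{\Q(\lambda)}[1/\lambda]\big)\text{,}
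\]
and the product in the statement is the stabilizer of $M'$ in the centralizer of $A$.

Choose an integer $c\ge1$ with $cL\subseteq\Z^N\subseteq c^{-1}L$. Then $cM'\subseteq M\subseteq c^{-1}M'$. The group $c^{-1}M'/cM'$ is finite, as $M'$ has finite rank. So the stabilizer of $M'$ has a finite index subgroup that stabilizes $M$, and the same holds with $M$ and $M'$ exchanged.
\end{proof}

\section{Proof}\label{sec:proof}

We keep the ring $R=\calO[1/\pi]$ fixed, and aim to show that $\Gamma_\bfm$ is of type $\F_n$ for $n\le\phi(\bfm)$ and not of type $\FP_n$ for $n>\phi(\bfm)$. The positive half consists of Proposition~\ref{prop:kernel} and Lemma~\ref{lem:exceptional}. Proposition~\ref{prop:kernel} also reduces the negative half to the case $\phi(\bfm)=\phi_1$, which is covered by Lemmas~\ref{lem:zero} through~\ref{lem:many}.

\begin{remark}
It is essential that the bound in Proposition~\ref{prop:kernel} does not deteriorate as $a$ grows. The proof is a general position argument of the kind familiar from homological stability, see for example \cite{vdK}. We run it in a product of $a$ simplices, so that only one vector has to be moved at a time.
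\end{remark}

\begin{proposition}[The kernels]\label{prop:kernel}
The group $P(a,m)$ is of type $\F_m$ for all $a\ge1$.
\end{proposition}

\begin{proof}
We may assume $m\ge1$. The group $P=P(a,m)$ acts on $E=W\oplus R^m\oplus Q$, where $W$ and $Q$ are copies of $R^a$. Let $E_0$, $W_0$ and $Q_0$ be the sets of vectors with coordinates in $\calO$. A \emph{lattice} in a free $R$-module is a finitely generated $\calO$-submodule that spans it over $R$.

\emph{Step 1: a cocompact complex.} The vertices of the simplicial complex $Y$ are the lattices $L\subseteq E$ such that $L\cap W=W_0$ and the projection of $L$ to $Q$ is $Q_0$. A finite set $\sigma$ of vertices is a simplex if $L_\sigma\defeq\sum_{L\in\sigma}L$ is again a vertex and $\pi L_\sigma\subseteq L$ for all $L\in\sigma$. The group $P$ acts on $Y$. The neighbors of $L$ lie between $\pi L$ and $\pi^{-1}L$, so $Y$ is locally finite.

Let $L$ be a vertex, and let $L_1\subseteq R^m$ be the projection of $L\cap(W\oplus R^m)$, which is a lattice. Since $L_1$ and $Q_0$ are projective $\calO$-modules, the filtration $W_0\subseteq L\cap (W\oplus R^m)\subseteq L$ splits. A splitting extends $R$-linearly to an element of $P$ taking $W_0\oplus L_1\oplus Q_0$ to $L$. Isomorphic lattices in $R^m$ lie in the same $\GL_m(R)$-orbit, and the class number of $\calO$ is finite. So there are finitely many orbits of vertices, and the action is cocompact. The stabilizer of $W_0\oplus L_1\oplus Q_0$ is an extension of a finitely generated nilpotent group and the arithmetic group $\GL(L_1)$. It is therefore of type $\F_\infty$, and by local finiteness so are all simplex stabilizers. By Lemma~\ref{lem:brown} it remains to show that $Y$ is $(m-1)$-connected.

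\emph{Step 2: a cover.} By a \emph{retraction} we mean an $R$-linear map $\rho\colon E\to W$ that is the identity on $W$. Let $Y_\rho$ be the full subcomplex on the vertices $L$ with $\rho(L)\subseteq W_0$. For any vertex $L$, the submodule $W_0$ is a direct summand of $L$, so $L$ lies in some $Y_\rho$. Applying this to $L_\sigma$ shows that the $Y_\rho$ cover $Y$.

Let $\Phi$ be a finite non-empty set of retractions such that $Y_\Phi\defeq\bigcap_{\rho\in\Phi}Y_\rho$ is non-empty. We claim that $Y_\Phi$ is contractible. Note that if $L$ and $L'$ are vertices of $Y_\Phi$, then so is $L+\pi^sL'$ for all $s\ge0$. Given a finite subcomplex of $Y_\Phi$, let $L^*$ be the sum of its vertices and put $f_s(L)=L+\pi^sL^*$. For each of its simplices $\sigma$, the set $f_s(\sigma)\cup f_{s+1}(\sigma)$ is a simplex of $Y_\Phi$, because
\[
\pi(L_\sigma+\pi^sL^*)\subseteq L+\pi^{s+1}L^*\qquad\text{for all } L\in\sigma\text{.}
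\]
So the $f_s$ are homotopic simplicial maps. As $f_0$ is constant and $f_s$ is the inclusion for large $s$, the claim follows.

\emph{Step 3: another complex with the same nerve.} For $1\le j\le a$ let $B_j\subseteq E$ be the preimage of the $j$th basis vector of $Q$. Write $\Sigma(B)$ for the full simplex on a set $B$. In the product cell complex $\prod_j\Sigma(B_j)$ define subcomplexes
\[
Z_\rho\defeq\prod_{j=1}^a\Sigma\big(B_j\cap\rho^{-1}(W_0)\big)\qquad\text{and}\qquad Z\defeq\bigcup_\rho Z_\rho\text{.}
\]
Each finite intersection $Z_\Phi=\bigcap_{\rho\in\Phi}Z_\rho$ is empty or a product of simplices. If $L$ is a vertex of $Y_\Phi$, then choosing $y_j\in L\cap B_j$ gives a vertex of $Z_\Phi$. If $(y_1,\dots,y_a)$ is a vertex of $Z_\Phi$, then $W_0+\sum_j\calO y_j+\pi^sE_0$ is a vertex of $Y_\Phi$ for large $s$. The two covers thus have the same nerve, and $Y\simeq Z$.

For a cell $\sigma=\sigma_1\times\dots\times\sigma_a$, let $D_\sigma$ be the $\calO$-span of $W_0$ and the vertices of all the $\sigma_j$. We claim that
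\begin{equation}\label{eq:cells}
\sigma\subseteq Z\quad\Longleftrightarrow\quad D_\sigma\cap W=W_0\text{.}
\end{equation}
The forward implication is clear. For the converse write $D=D_\sigma$, and use bars for images in $E/W$. By the Artin--Rees lemma there is an $s_0$ with $\bar D\cap\pi^s\bar E_0\subseteq\pi^{s-s_0}\bar D$ for all $s\ge s_0$. Choose $s$ so large that $\pi^{s-s_0}D\subseteq E_0$. Suppose $y\in D$ and $e\in E_0$ satisfy $y+\pi^se\in W$. Then $y\in\pi^{s-s_0}D+(D\cap W)\subseteq E_0$, and so $y+\pi^se\in W_0$. Hence $D+\pi^sE_0$ is a vertex of $Y$. It lies in some $Y_\rho$, and then $\sigma\subseteq Z_\rho$.

\emph{Step 4: general position.} Let $Z'\subseteq Z$ be a finite subcomplex of dimension at most $m-1$. For a cell $\sigma$ of $Z'$, the simplices $\sigma_j$ have at most $a+m-1$ vertices in total. So $KD_\sigma$ has dimension at most $2a+m-1$. It is a proper subspace of $KE$ that projects onto $KQ$, and therefore does not contain $B_1$. Since $B_1$ is a coset of $R^{a+m}$, it is not covered by finitely many such subspaces. Pick $y\in B_1$ outside all the $KD_\sigma$.

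As $W\subseteq KD_\sigma$, we have $(D_\sigma+\calO y)\cap W=D_\sigma\cap W=W_0$. By \eqref{eq:cells}, the cell $(\sigma_1\cup\{y\})\times\sigma_2\times\dots\times\sigma_a$ lies in $Z$. Moving the first coordinate linearly to $y$ is thus a homotopy of $Z'$ within $Z$. It ends in a finite subcomplex of dimension at most $m-1$ whose first coordinate is constant. Doing the same for the other coordinates in turn contracts $Z'$ to a point. So $Z$ is $(m-1)$-connected, and so is $Y$.
\end{proof}

The next lemma accounts for the exceptional clause in the definition of $\phi$. Its cocycle computation is modeled on the one for central extensions of $\mathfrak{sl}_n$ over a ring \cite{KasselLoday}.

\begin{lemma}[The exceptional case]\label{lem:exceptional}
Suppose that $m_d\ge1$ and $m_d+m_{d+1}\ge3$ for all $1\le d<r$. Then $\Gamma_\bfm$ is finitely presented.
\end{lemma}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:abels}. In this proof $\calA$ and $J$ have coefficients in $K_v$ and are regarded as Lie algebras. Order the blocks of each size, let $\mathfrak n_0\subseteq\calA_0$ consist of the strictly upper triangular matrices, and put $\mathfrak n=\mathfrak n_0\oplus J$. Let $\mathbf{T}$ be the diagonal torus, which acts on $x^iu_{pq}$ with weight $\varepsilon_p-\varepsilon_q$. By \eqref{eq:levi}, the subgroup $(1+\mathfrak n)\rtimes\mathbf{T}(K_v)$ is cocompact in $\Gamma_\bfm(K_v)$.

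\emph{Step 1: $\calA_1$ generates $J$.} It is enough to show that each basis element $x^iu_{pq}$ of degree at least $2$ lies in $[J,J]$. First let $p\ne q$. If $|d_p-d_q|\ge2$, choose a block $p'$ whose size is strictly between $d_p$ and $d_q$. Then $x^iu_{pq}=[x^iu_{pp'},u_{p'q}]$ by \eqref{eq:mult}. Otherwise $1\le i<\min(d_p,d_q)$, and a block $p'$ of size $\min(d_p,d_q)-1$ gives $x^iu_{pq}=[x^{i-1}u_{pp'},u_{p'q}]$.

For the diagonal elements, note that $[x^{i-1}u_{pq},u_{qp}]=x^iu_{pp}-x^iu_{qq}$ when $d_q=d_p-1$. Add these equations along blocks of decreasing size, ending with a block $q$ of size $1$, for which $x^iu_{qq}=0$. This shows $x^iu_{pp}\in[J,J]$.

\emph{Step 2: the weights of $H_1(\mathfrak n)$.} By Step~1, $H_1(\mathfrak n)$ is spanned by elements $u_{pq}$ of two kinds. Either $d_p=d_q$ and $p$ precedes $q$, or $|d_p-d_q|=1$, the block $p$ is the last of its size, and $q$ is the first of its size. A segment between two of their weights contains $0$ only if both $u_{pq}$ and $u_{qp}$ occur. That would force $m_d=m_{d+1}=1$ for some $d$. So condition (1) holds.

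\emph{Step 3: the weight $0$ in $H_2(\mathfrak n)$.} Let $X$ be an irreducible algebraic representation of $\prod_d\GL_{m_d}$. By Kostant's theorem \cite{Kostant}, the weight $0$ occurs in $H_i(\mathfrak n_0;X)$ only if $X$ is trivial and $i=0$. By the Hochschild--Serre spectral sequence, condition (2) therefore holds if $H_2(J)$ contains no trivial representation. Using complete reducibility, it suffices to show that every $\calA_0$-invariant $2$-cocycle $\psi$ on $J$ is a coboundary.

Extend $\psi$ to $\calA$ by $\psi(\calA_0,\calA)=0$. By invariance it is still a cocycle, that is,
\[
\psi([y,y'],y'')+\psi([y',y''],y)+\psi([y'',y],y')=0\text{.}
\]
For $i,j\ge0$ put $\psi_{pq}(i,j)\defeq\psi(x^iu_{pq},x^ju_{qp})=-\psi_{qp}(j,i)$. Let $p\ne p'$ be blocks of the same size, and let $|d_q-d_p|=1$. The cocycle identity for $x^iu_{pp'}$, $x^ju_{p'q}$ and $x^lu_{qp}$ reads
\begin{equation}\label{eq:cocycle}
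\psi_{pq}(i+j,l)-\psi_{p'q}(j,i+l)=\psi_{pp'}(i,j+l+1)\text{.}
\end{equation}
For $i=0$ the right side vanishes, so $\psi_{pq}=\psi_{p'q}$.

Now fix $w\ge2$ and put $f(j)=\psi_{pq}(j,w-1-j)$ for $0\le j<w$. Then \eqref{eq:cocycle} says that $f(i+j)-f(j)=\psi_{pp'}(i,w-i)$. So $f$ is affine, say with slope $\delta$, and $\psi_{pp'}(i,w-i)=i\delta$ for $0\le i<w$. Exchanging $p$ and $p'$ does not change $f$, and hence
\[
\delta=\psi_{pp'}(1,w-1)=-\psi_{p'p}(w-1,1)=-(w-1)\delta\text{.}
\]
Thus $\delta=0$, and $\psi_{pq}(i,j)$ depends only on $i+j$.

Of any two consecutive sizes, at least one occurs twice. So there are scalars $\gamma_d(w)$, for $1\le d<r$ and $w\ge1$, such that
\[
\psi_{pq}(i,j)=\gamma_d(i+j+1)\qquad\text{whenever } d_p=d+1 \text{ and } d_q=d\text{.}
\]
If $w>d$ then $x^{w-1}u_{pq}=0$, so $\gamma_d(w)=0$. Define a linear form $\ell$ on $J$ that vanishes on $x^iu_{pq}$ for $p\ne q$ and satisfies
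\[
\ell(x^wu_{pp})=\sum_{d<d_p}\gamma_d(w)\qquad\text{for all } w\ge 1\text{.}
\]
This is consistent, as both sides vanish for $w\ge d_p$. The cocycle $\psi'(y,y')=\psi(y,y')-\ell([y,y'])$ vanishes on the pairs $(u_{pq},x^ju_{qp})$ with $|d_p-d_q|=1$. Since $\psi'$ is $\mathbf T$-invariant, this means that $\psi'(\calA_1,J)=0$. By the cocycle identity, $\{y\in J\mid \psi'(y,J)=0\}$ is a subalgebra. Step~1 now gives $\psi'=0$, so $\psi$ is a coboundary.
\end{proof}

We turn to the negative results. In the next four lemmas $r\ge2$, and we write $\Gamma=\Gamma_\bfm$, $m=m_1$ and $a=m_2+\dots+m_r$. The action on $V/x^2V$ gives a homomorphism $\Gamma\to\Gamma_{(m,a)}$, and through it we regard the entries $h,k,\alpha,\beta,z$ of \eqref{eq:matrix} as functions on $\Gamma$. If $m_2\ge1$, we also view $\Gamma_{(m,1)}$ as the subgroup of $\Gamma$ that acts on the blocks of size $1$ and on one chosen block of size $2$, and fixes the others. Its map to $\Gamma_{(m,a)}$ is the analogous inclusion.

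The first lemma is the obstruction found in \cite{AHV}.

\begin{lemma}[A missing size]\label{lem:zero}
If $m_1=0$, then $\Gamma$ is not finitely generated.
\end{lemma}

\begin{proof}
The function $\tr(h^{-1}z)$ is a homomorphism $\Gamma\to R$. It takes the scalar $1+cx$ to $ac$, so its image contains $aR$, which is not finitely generated.
\end{proof}

\begin{lemma}[Two single blocks]\label{lem:oneone}
If $m_1=m_2=1$, then $\Gamma$ is not of type $\FP_2$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the blocks of sizes $1$ and $2$. The basis elements other than $u_{pp}$, $u_{pq}$, $u_{qp}$, $u_{qq}$ span an ideal of $\calA$. Reducing modulo this ideal maps $\Gamma$ onto the metabelian group $\bar\Gamma\defeq\Gamma_{(1,1)}/(1+Rx)$. The group $\Gamma_{(1,1)}$ is finitely generated by Lemma~\ref{lem:peel} and Proposition~\ref{prop:kernel}, and its central subgroup $1+Rx\cong R$ is not. So $\bar\Gamma$ is not finitely presented.

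Let $\Gamma'$ be the quotient of $\Gamma$ by the normal closure of the subgroups $\GL_{m_d}(R)$ with $d\ge3$. It is solvable by \eqref{eq:levi}, and it maps onto $\bar\Gamma$. It is obtained from $\Gamma$ by adding finitely many relations, so it would be of type $\FP_2$ if $\Gamma$ were. This is ruled out by Theorem~\ref{thm:bs}.
\end{proof}

\begin{lemma}[One single block]\label{lem:one}
If $m_1=1$ and $m_2\ge1$, then $H_3(\Gamma;\Z)$ is not finitely generated. In particular $\Gamma$ is not of type $\FP_3$.
\end{lemma}

\begin{proof}
Embed $K$ in $\C$, and let $U$ be the group of complex matrices \eqref{eq:matrix} with $h=1$ and $k=1$. Here $\alpha$ is a column and $\beta$ is a row, both of length $a$. The group $\Gamma_{(1,a)}(\C)=U\rtimes(\GL_a(\C)\times\C^\times)$ acts on $U$, the first factor by left translation and the second by
\[
(\alpha,\beta,z)\mapsto(h\alpha k^{-1},\,k\beta h^{-1},\,hzh^{-1})\text{.}
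\]
The forms $d\alpha_i$, $d\beta_j$ and $\zeta_{ij}\defeq dz_{ij}-\alpha_i\,d\beta_j$ are left invariant. Put $\eta=\sum_jd\alpha_j\wedge d\beta_j$ and
\[
\omega\defeq\sum_{i,j}\zeta_{ij}\wedge d\alpha_j\wedge d\beta_i+\sum_i\zeta_{ii}\wedge\eta\text{.}
\]
Both sums are invariant under the whole group. As $d\zeta_{ij}=-d\alpha_i\wedge d\beta_j$, their differentials are $\eta\wedge\eta$ and $-\eta\wedge\eta$. So $\omega$ is a closed $\Gamma$-invariant form on the contractible manifold $U$. It defines a class in $H^3(\Gamma;\C)$, that is, a homomorphism $H_3(\Gamma;\Z)\to\C$.

On the Heisenberg group $U\cap\Gamma_{(1,1)}(\C)$, the form $\omega$ restricts to $2\,dz\wedge d\alpha\wedge d\beta$. Let $U_s$ be its real three-dimensional subgroup given by $\alpha,z\in\pi^{-s}\R$ and $\beta\in\R$. The conditions $\alpha,z\in\pi^{-s}\Z$ and $\beta\in\Z$ define a cocompact lattice $\Lambda_s\le U_s$ that is contained in $\Gamma$. The value of our homomorphism on the fundamental class of $\Lambda_s$ is
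\[
\int_{\Lambda_s\backslash U_s}\omega=\pm2\pi^{-2s}\text{.}
\]
These numbers do not lie in a finitely generated subgroup of $\C$, since $\pi^{-1}$ is not an algebraic integer.
\end{proof}

\begin{lemma}[Several blocks]\label{lem:many}
If $m=m_1\ge2$ and $m_2\ge1$, then $\Gamma$ is not of type $\FP_{m+1}$.
\end{lemma}

\begin{proof}
We construct a class of degree $m+1$ that violates Lemma~\ref{lem:coeff}. Fix $v\in S$, and let $\calO_v\subseteq K_v$ be the valuation ring.

\emph{Step 1: the class.} Let $\Gamma$ act on $\Mat_{m\times a}(R)$ by $y\mapsto kyh^{-1}$, on $\Mat_{a\times m}(R)$ by $y\mapsto hyk^{-1}$, and on $\mathfrak g\defeq\Mat_m(K_v)$ by $y\mapsto kyk^{-1}$. Multiplying matrices \eqref{eq:matrix} shows that $\beta h^{-1}$ and $\alpha k^{-1}$ are $1$-cocycles with values in the first two modules. Matrix multiplication pairs these modules into $\mathfrak g$, which gives a class
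\[
e\defeq[\beta h^{-1}]\cup[\alpha k^{-1}]\in H^2(\Gamma;\mathfrak g)\text{.}
\]

Through $k$, the group $\Gamma$ also acts on the Bruhat--Tits building of $\operatorname{PGL}_m(K_v)$. This is a contractible simplicial complex of dimension $m-1$, whose vertices are the homothety classes of $\calO_v$-lattices in $K_v^m$. Let $C_*$ be its oriented chain complex. A projective resolution of $\Z$ over $\Z\Gamma$ has an augmentation-preserving chain map to $C_*$, unique up to homotopy. Since $C_m=0$, the component of degree $m-1$ is a cocycle. Call its class $\kappa\in H^{m-1}(\Gamma;C_{m-1})$. We consider
\[
\kappa\cup e\in H^{m+1}(\Gamma;\calM)\text{,}\qquad\text{where }\calM\defeq C_{m-1}\otimes\mathfrak g\text{.}
\]

For a chamber $\sigma$, let $\mathfrak g_\sigma\subseteq\mathfrak g$ consist of the matrices that map each lattice representing a vertex of $\sigma$ into itself. Then $\calM$ is the ascending union of the $\Gamma$-submodules $\calM_s\defeq\bigoplus_\sigma\sigma\otimes\pi^{-s}\mathfrak g_\sigma$. Suppose that $\Gamma$ is of type $\FP_{m+1}$. By Lemma~\ref{lem:coeff}, the class $\kappa\cup e$ comes from some $\calM_s$.

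\emph{Step 2: restriction to a subgroup.} Let $T\cong\Z^{m-1}$ be the group of matrices $\operatorname{diag}(1,\pi^{\chi_2},\dots,\pi^{\chi_m})$ with $\chi_i\in\Z$. Let $\Delta\le\Gamma_{(m,1)}$ be the subgroup defined by $h=1$ and $k\in T$. On $\Gamma_{(m,1)}$ we regard $\alpha$ as a row and $\beta$ as a column, both of length $m$. The exponents $\chi_i$ are homomorphisms $\Delta\to\Z$. Since $k_{11}=1$, the first coordinates $\alpha_1$ and $\beta_1$ are homomorphisms $\Delta\to R$. Put
\[
\xi\defeq\chi_2\cup\dots\cup\chi_m\cup\beta_1\cup\alpha_1\in H^{m+1}(\Delta;K)\text{.}
\]

The group $T$ acts freely and cocompactly by translations on the standard apartment. Fix an oriented chamber of this apartment, and let $\epsilon\colon C_{m-1}\to\Z$ add up the coefficients of its $T$-translates. The chain complex of the apartment is a free resolution over $\Z T$, and $\epsilon$ takes the value $\pm1$ on the fundamental cycle of the quotient torus. So $\epsilon$ sends $\kappa|_\Delta$ to $\pm\chi_2\cup\dots\cup\chi_m$. The matrix entry $y\mapsto y_{11}$ is a $\Delta$-invariant map $\mathfrak g\to K_v$, and it sends $e|_\Delta$ to $\beta_1\cup\alpha_1$. Thus the $\Delta$-invariant map
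\[
\tau\colon\calM\to K_v\text{,}\qquad \tau(\sigma\otimes y)=\epsilon(\sigma)\,y_{11}\text{,}
\]
sends $(\kappa\cup e)|_\Delta$ to $\pm\xi$.

The lattices of the standard apartment are spanned by multiples of the standard basis vectors, so $\tau(\calM_s)\subseteq\pi^{-s}\calO_v$. Hence the homomorphism $H_{m+1}(\Delta;\Z)\to K$ given by $\xi$ has bounded image in $K_v$. On the other hand, multiplying $\alpha$ and $z$ by $\pi^{-1}$ is an automorphism of $\Delta$, and it pulls $\xi$ back to $\pi^{-1}\xi$. So the image is closed under multiplication by $\pi^{-1}$. It must be zero, and $\xi=0$.

\emph{Step 3: $\xi$ is not zero.} Let $H\le\Delta$ be the Heisenberg group defined by $k=1$ and $\alpha_i=\beta_i=0$ for $i\ge3$. Let $t_2,\dots,t_m$ be the standard basis of $T$. Then $\Delta$ contains $(H\rtimes\langle t_2\rangle)\times\langle t_3,\dots,t_m\rangle$. By the K\"unneth formula it is enough to show that $\chi_2\cup\beta_1\cup\alpha_1$ is non-zero on $H\rtimes\langle t_2\rangle$. By the Wang sequence, it is enough for this to find a $t_2$-invariant class in $H_2(H;\Q)$ on which $\beta_1\cup\alpha_1$ does not vanish.

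The group $H$ is an ascending union of cocompact lattices in the corresponding Heisenberg group over $K\otimes_\Q\R$. By Nomizu's theorem \cite{Nomizu}, $H_2(H;\R)$ is naturally the second homology of the Lie algebra of that real Lie group. The element $t_2$ acts on the Lie algebra by multiplying coordinates by $1$, $\pi$ or $\pi^{-1}$, hence semisimply. So $H_2(H;\Q)$ is the direct sum of the kernel and the image of $t_2-1$.

The class $\beta_1\cup\alpha_1$ is $t_2$-invariant, so it vanishes on the image. It does not vanish on all of $H_2(H;\Q)$. Indeed, the element with $(\alpha_1,\alpha_2)=(1,1)$ and $\beta=0$, $z=0$ commutes with the element with $(\beta_1,\beta_2)=(1,-1)$ and $\alpha=0$, $z=0$, and $\beta_1\cup\alpha_1$ takes the value $\pm1$ on the resulting torus. It is therefore non-zero on the kernel of $t_2-1$. So $\xi\ne0$, which contradicts Step~2.
\end{proof}

Putting the pieces together gives the finiteness properties of $\Gamma_\bfm$.

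\begin{theorem}\label{thm:main}
The group $\Gamma_\bfm(R)$ is of type $\F_n$ if $n\le\phi(\bfm)$, and is not of type $\FP_n$ if $n>\phi(\bfm)$.
\end{theorem}

\begin{proof}
For $r=1$ the group is $\GL_{m_1}(R)$, which is of type $\F_\infty$. Let $r\ge2$ and $\mu=\min_{d<r}m_d$. By Lemma~\ref{lem:peel}, Proposition~\ref{prop:kernel}, Lemma~\ref{lem:ext} and induction on $r$, the group $\Gamma_\bfm$ is of type $\F_\mu$. We have $\phi(\bfm)=\mu$ except when $\mu=1$ and $\phi(\bfm)=2$, and in that case Lemma~\ref{lem:exceptional} applies. This proves the first statement.

For the second, write $\phi=\phi(\bfm)$ and let $d<r$ be minimal with $\phi_d=\phi$. For $i<d$ we have $m_i\ge\phi_i-1\ge\phi$. So the kernel of $\Gamma_\bfm\to\Gamma_{(m_d,\dots,m_r)}$ is of type $\F_\phi$, again by Proposition~\ref{prop:kernel}. If $\Gamma_\bfm$ were of type $\FP_{\phi+1}$, then by Lemma~\ref{lem:ext} so would be $\Gamma_{(m_d,\dots,m_r)}$. We may therefore assume that $d=1$.

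If $\phi=0$, use Lemma~\ref{lem:zero}. Otherwise all $m_i$ are positive, and three cases remain. If $m_1=m_2=1$, then $\phi=1$ and we use Lemma~\ref{lem:oneone}. If $m_1=1$ and $m_2\ge2$, then $\phi=2$ and we use Lemma~\ref{lem:one}. If $m_1\ge2$, then $\phi=m_1$ and we use Lemma~\ref{lem:many}.
\end{proof}

\begin{corollary}[Centralizers]\label{cor:centralizer}
Let $g\in\GL_N(R)$. The centralizer of $g$ in $\GL_N(R)$ is of type $\F_n$ if and only if it is of type $\FP_n$, if and only if $n\le\phi(\bfm(\lambda))$ for every eigenvalue $\lambda$ of $g$.
\end{corollary}

\begin{proof}
As in Lemma~\ref{lem:separate}, identify $K^N$ with $\bigoplus_\lambda V_{\bfm(\lambda)}(K(\lambda))$, where now $\lambda$ runs over the eigenvalues up to conjugacy over $K$. Put $R_\lambda=\calO_{K(\lambda)}[1/\pi]$. Both $R^N$ and $\bigoplus_\lambda V_{\bfm(\lambda)}(R_\lambda)$ are finitely generated $R$-modules that span $K^N$, so each contains a non-zero integer multiple of the other. By the last paragraph of the proof of that lemma, the centralizer is commensurable with $\prod_\lambda\Gamma_{\bfm(\lambda)}(R_\lambda)$. Apply Theorem~\ref{thm:main} to each factor.
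\end{proof}

\begin{proof}[Proof of the theorem from the introduction]
If $|\det A|=1$, then all eigenvalues are units and $G_A$ is polycyclic. In this case $\Out(G_A)$ is arithmetic by the theorem of Baues and Grunewald \cite{BG}. So it is of type $\F_\infty$, and by Lemma~\ref{lem:ext} so is $\Aut(G_A)$.

If $|\det A|>1$, then by Lemmas~\ref{lem:out} and~\ref{lem:separate} both groups have the finiteness properties of $\prod_\lambda\Gamma_{\bfm(\lambda)}(\calO_{\Q(\lambda)}[1/\lambda])$. The factors for which $\lambda$ is a unit are arithmetic, and so of type $\F_\infty$. To each of the others, Theorem~\ref{thm:main} applies with $K=\Q(\lambda)$ and $\pi=\lambda$.
\end{proof}

\end{document}
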